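# A short proof of uniform regularity for the free surface compressible Navier–Stokes equations with or without surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei, Wang and Xin proved that the isentropic compressible Navier–Stokes system with a free surface has a solution whose lifespan, conormal norms and Lipschitz norm are controlled independently of the viscosity and the surface tension. We give a simpler proof under the same hypotheses. One weighted energy identity for the vorticity replaces the paradifferential symmetrizer, and the maximum principle replaces the Green's function estimates. The argument also improves the time integrability of the highest conormal derivatives of the velocity gradient from $L^4$ to every $L^r$ with $r<\infty$.

AMS: 35Q35, 35R35, 76N10

## 1 Introduction

We study a viscous isentropic fluid filling a bounded moving domain $\Omega_t\subset\mathbb R^3$. With $D_t$ the material derivative, its density and velocity satisfy
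$$D_t\rho+\rho\operatorname{div}u=0,\qquad \rho D_tu+\nabla p=\varepsilon\operatorname{div}\mathbb Su\qquad\text{in }\Omega_t.\tag{1.1}$$
Here $p=\rho^\gamma$ with $\gamma>1$, and $\mathbb Su=\mu(\nabla u+\nabla u^T)+\lambda(\operatorname{div}u)I$ with $\mu>0$ and $2\mu+3\lambda>0$. The boundary $\Sigma_t$ moves with the fluid, and
$$\varepsilon(\mathbb Su)n=(p-p_e+\sigma H)n\qquad\text{on }\Sigma_t,\tag{1.2}$$
where $n$ is the outer unit normal, $Hn=\Delta_{\Sigma_t}x$, and $p_e$ is a constant. We write $U=(p,u)$ and $\omega=\operatorname{curl}u$.

For fixed $\varepsilon$ and $\sigma$, local solvability is classical; see Secchi–Valli [12] and Solonnikov–Tani [13]. As $\varepsilon\to0$, a boundary layer obstructs uniform bounds in the usual Sobolev spaces. Masmoudi and Rousset obtained such bounds in conormal spaces, first for the Navier condition [7] and then for an incompressible free surface [8]. The first result was developed further in [3, 15], and surface tension was added to the second in [4, 14, 16]. Mei, Wang and Xin [11] treated (1.1)–(1.2) uniformly in both parameters.

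In [4, 8, 11, 16], the highest order vorticity estimate rests on the paradifferential symmetrizer of [8]. The proof in [11] also uses Green's function estimates in geodesic coordinates, and separate equations for three substitutes for the normal derivative of $u$. We show that none of these is needed.

### 1.1 Local coordinates and norms

We recall the norms of [11]. Cover $\overline{\Omega_0}$, with a positive margin, by an interior patch and finitely many boundary patches. Near the $k$-th boundary patch, after a rotation, $\Omega_t=\{x_3<\tilde h_k(t,y)\}$. Let $h_k$ be $\tilde h_k$ times a cutoff equal to one near the patch, and set
$$\Phi_k(t,y,z)=(y,Az+\eta_k),\qquad \eta_k=e^{-z^2(1-\Delta_y)}h_k,\qquad z\le0,$$
with $A+\partial_z\eta_k\ge1$ at $t=0$. The patches, the cutoffs, $A$, and a bound for the initial slopes of the graphs are fixed. We call them the *atlas*.

Functions are pulled back by $\Phi_k$, and $\partial$ is the gradient in $(y,z)$. The norms $\mathcal H^j$ and $\mathcal H^{j,\infty}$ measure, in $L^2$ and $L^\infty$ at a fixed time, up to $j$ derivatives along $\partial_t,\partial_{y_1},\partial_{y_2},\frac z{1-z}\partial_z$. They are summed over the patches, with all derivatives used in the interior one. On the boundary, $|\cdot|_{j,s}$ measures up to $j$ derivatives in $(t,y)$ in $H^s$, and $|\cdot|_j=|\cdot|_{j,0}$. Put
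$$\begin{aligned}
\mathcal E^\sharp={}&\|U\|_{\mathcal H^m}+\|\partial U\|_{\mathcal H^{m-2}}+\|\Delta p\|_{\mathcal H^1}+\|\partial U\|_{\mathcal H^{1,\infty}}\\
&+\sqrt\varepsilon\big(\|\partial U\|_{\mathcal H^{m-1}}+\|\Delta p\|_{\mathcal H^2}+\|\partial^2u\|_{L^\infty}\big)\\
&+\sum_k\big(|h_k|_m+\sqrt\sigma|h_k|_{m,1}+\sqrt\varepsilon|h_k|_{m,1/2}\big),\\
\mathcal D^\sharp={}&\|\partial U\|_{\mathcal H^{m-1}}+\|\Delta p\|_{\mathcal H^2}+\sqrt\varepsilon\big(\|\partial u\|_{\mathcal H^m}+\|\partial^2u\|_{\mathcal H^{m-2}}\big)+\varepsilon\|\partial^2u\|_{\mathcal H^{m-1}}.
\end{aligned}$$
Thus $\mathcal E^\sharp$ is equivalent to the norm $X^\varepsilon_m$ of [11].

Time derivatives at $t=0$ are computed from the equations. Call data *smooth* if they are of class $C^{3m}$, satisfy the Taylor sign condition, and satisfy the first $m-1$ time derivatives of (1.2), as well as (1.2) itself, at $t=0$. The class $X^{\varepsilon,m}_{NS}$ is the closure of the smooth data in the norm $\mathcal E^\sharp(0)$.

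### 1.2 Main result

**Theorem 1.1 (Uniform regularity).** *Let $m\ge6$, $\varepsilon\in(0,1]$ and $\sigma\in[0,1]$. Suppose that the data belong to $X^{\varepsilon,m}_{NS}$ and satisfy*
$$C_0^{-1}\le\rho_0\le C_0,\qquad-\partial_np_0\ge c_0>0\ \text{ on }\Sigma_0,\qquad\mathcal E^\sharp(0)+\|\partial u(0)\|_{\mathcal H^{m-1}}\le M.\tag{1.3}$$
*Then (1.1)–(1.2) has a unique solution on $[0,T_0]$ with $(2C_0)^{-1}\le\rho\le2C_0$ and*
$$\sup_{[0,T_0]}\mathcal E^\sharp+\int_0^{T_0}\Big((\mathcal D^\sharp)^2+\|\partial u\|^4_{\mathcal H^{m-1}}\Big)dt\le C_1.\tag{1.4}$$
*The constants $T_0>0$ and $C_1$ depend only on $M,C_0,c_0$, the atlas and $m,\mu,\lambda,\gamma,p_e$. The exponent $4$ may be replaced by any $r<\infty$, with $C_1$ then depending on $r$.*

Without its last sentence, this is the main theorem of [11]. The vanishing viscosity and surface tension limits are deduced from it there by compactness, and we do not repeat that deduction.

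### 1.3 Sketch of the proof

We use one global parametrization, with no smoothing of the free surface.

*Step 1: Conormal energy.* As in [8, 11], we use the good unknowns of Alinhac [2]. We add one term to the velocity unknown, so that the troublesome capillary boundary term never appears. This builds into the unknown the cancellations found in [11, 14].

*Step 2: Pressure.* The normal derivative and the Laplacian of $\log\rho$ solve the same damped transport equation. This structure goes back to Matsumura–Nishida [10], and it is used for $\Delta p$ in [11, 15].

*Step 3: Normal derivatives.* On $\Sigma_t$ the whole vorticity is a combination of tangential derivatives of $u$. We estimate it with an error-function weight, which vanishes on the boundary and is nearly a supersolution of the adjoint heat equation. As in [14], the equations themselves control $\varepsilon$ times a second normal derivative.

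*Step 4: $L^\infty$ estimates.* The maximum principle applies to the vector formed by $\omega$ and its first conormal derivatives. It is used at order zero in [7]. Pointwise estimates of the vorticity from its nonzero boundary values also appear in [9].

Sections 2–4 contain the uniform estimates, and Section 5 proves Theorem 1.1. The Appendix compares the two systems of coordinates and treats existence and continuation at fixed viscosity. No result of [8] or [11] is used.

## 2 Preliminaries

### 2.1 A global parametrization

The initial surfaces allowed by (1.3) form a relatively compact family in $C^3$. We make the following construction near each surface in its closure. Finitely many of the resulting neighbourhoods cover the family, so all constants are uniform.

Choose a smooth unit field $\nu$ close to the normal. Since $\nabla p_0$ is bounded, there is $c_1>0$ such that $\nu\cdot n\ge c_1$ and $-\nu\cdot\nabla p_0\ge c_1$ on nearby surfaces $\Sigma_0$. (The sign condition is also written in [11] with the vertical directions of the charts. For that form, obtain $\nu$ by gluing those directions with a partition of unity.)

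Choose a nearby smooth surface $\Gamma=\partial\Omega$. The map $(y,z)\mapsto y+z\nu(y)$ gives coordinates on $\Gamma\times(-2r_0,2r_0)$, with inverse $(\pi,\varsigma)$. Write $\Sigma_t=\{\varsigma=h(t,\pi)\}$. If the neighbourhood is small, then $|h(0)|\le r_0/12$. Take $\chi(z)$ equal to $1$ for $z\ge-r_0/2$ and to $0$ for $z\le-r_0$, with $|\chi'|\le3/r_0$, and set
$$x=\Phi(t,\cdot)=\mathrm{id}+\chi(z)h(t,y)\nu(y):\ \Omega\to\Omega_t.$$
In Sections 2–4 we assume
$$(2C_0)^{-1}\le\rho\le2C_0,\qquad|h|\le r_0/6,\qquad\min(\nu\cdot n,\,-\nu\cdot\nabla p)\ge c_1/2\ \text{ on }\Sigma_t.\tag{2.1}$$
We also assume that the solution is *regular*: all space-time derivatives of $\rho,u,h$ of order at most $m$ lie in $L^2_tH^2\cap H^1_tL^2$. This justifies the computations below.

All functions are pulled back to $\Omega$. The symbols $\nabla,\operatorname{div},\operatorname{curl},\Delta,D_t$ keep their Eulerian meaning, and $\nabla_0$ is the Eulerian time derivative. The symbols $\partial_t,\partial$ refer to the reference variables.

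The conormal fields $Z_j$ consist of $\partial_t$ and finitely many smooth generators of the fields on $\overline\Omega$ tangent to $\Gamma$. In the collar $\{z>-r_0\}$, we take each generator to be $0$, $z\partial_z$, or a field on $\Gamma$ independent of $z$. For a word $\alpha$, $Z^\alpha$ is the corresponding product. In Leibniz' rule, $(\beta,\beta')$ runs over the complementary subwords of $\alpha$.

Let $\|\cdot\|$ be the $L^2$ norm, let $\|f\|_k=\sum_{|\alpha|\le k}\|Z^\alpha f\|$, and define $\|f\|_{k,\infty}$ likewise. Set
$$\begin{aligned}
\mathcal E={}&\|U\|_m+\|\nabla U\|_{m-2}+\|\nabla^2p\|_1+\|\nabla U\|_{1,\infty}+|h|_m+\sqrt\sigma|h|_{m,1}\\
&+\sqrt\varepsilon\big(\|\nabla U\|_{m-1}+\|\nabla^2p\|_2+\|\nabla^2u\|_\infty+|h|_{m,1/2}\big),\\
\mathcal D_1={}&1+\|\nabla U\|_{m-1},\\
\mathcal D={}&\mathcal D_1+\|\nabla^2p\|_2+\sqrt\varepsilon\big(\|\nabla u\|_m+\|\nabla^2u\|_{m-2}\big)+\varepsilon\|\nabla^2u\|_{m-1}.
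\end{aligned}\tag{2.2}$$

**Notation.** $\Lambda$ denotes a quantity bounded in terms of $\mathcal E$ at the time considered. $K$ denotes one bounded in terms of $\|U\|_m+\|\nabla U\|_{m-2}+|h|_m$ only. These bounds do not depend on $\varepsilon$ or $\sigma$. Note that $\sqrt\varepsilon\,\mathcal D_1\le\Lambda$.

### 2.2 General inequalities

Cover $\overline\Omega$ by finitely many coordinate boxes $(y_1,y_2,z)$, using the collar coordinates on the support of $\chi$. Put
$$\langle f\rangle_k=\max_{\text{boxes}}\ \sup_z\sum_{|\alpha|\le k}\|Z^\alpha f(t,\cdot,z)\|_{L^2_y}.$$

**Lemma 2.1.** *Suppose that $s_i=k_i-|\alpha_i|\ge0$, and that $s_i+s_j\ge2$ for $i\ne j$. Then*
$$\Big\langle\prod_iZ^{\alpha_i}f_i\Big\rangle_0\le C\prod_i\langle f_i\rangle_{k_i},\qquad\Big\|\prod_iZ^{\alpha_i}f_i\Big\|\le C\|f_1\|_{k_1}\prod_{i\ge2}\langle f_i\rangle_{k_i}.$$

**Proof.** For fixed $z$, the $i$-th factor lies in $H^{s_i}$ of a two-dimensional box. If all $s_i\ge1$, every factor lies in every $L^r$ with $r<\infty$. Otherwise one factor lies in $L^2$ and the others are bounded. Take the supremum or the $L^2$ norm in $z$. $\square$

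We have $\partial_z=\partial_zx\cdot\nabla$, and $\partial_zx$ contains no derivative of $h$. The trace and Sobolev inequalities therefore give, for $k\le m$,
$$\langle f\rangle_k^2\le K\|f\|_k(\|f\|_k+\|\nabla f\|_k),\quad\|f\|_{k,\infty}\le C\langle f\rangle_{k+2},\quad\|f\|_\infty^2\le K\|f\|_3(\|f\|+\|\nabla f\|).\tag{2.3}$$
The last inequality comes from the trace in $H^{3/2}_y$. In particular,
$$\langle U\rangle_{m-2}\le K,\qquad\langle U\rangle_{m-1}\le K\mathcal D_1,\qquad\varepsilon^{1/2}\langle u\rangle_m^2+\varepsilon^{3/2}\langle\nabla u\rangle_{m-1}^2\le\Lambda\mathcal D.\tag{2.4}$$

The letter $g$ denotes any smooth function of the reference point and of $(h,Zh)$. Thus $\nabla=g\partial$, $\partial=g\nabla$ and $\langle g\rangle_{m-1}\le K$. Finite sums and tensor contractions are left implicit.

A *coefficient*, denoted by $c$, is a function with
$$\|c\|_{m-1}+\langle c\rangle_{m-3}\le K.$$
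Examples are $g$, $U$ and $ZU$. Since $m\ge6$, we have $\|c\|_{1,\infty}\le K$. Smooth functions of coefficients are coefficients: in the chain rule, apply Lemma 2.1 with the most differentiated factor as $f_1$.

For $k,|\alpha|\le m-1$, Lemma 2.1 gives
$$\|gf\|_k\le K\|f\|_k,\qquad\|[Z^\alpha,g]f\|\le K\|f\|_{m-2},\qquad\|[Z^\alpha,\nabla]f\|\le K\|\nabla f\|_{m-2},\tag{2.5}$$
$$\|cf\|_k\le K(\|f\|_k+\|f\|_{1,\infty}),\qquad\|[Z^\alpha,c]f\|\le K(\|f\|_{m-2}+\|f\|_{1,\infty}).\tag{2.6}$$
These bounds hold for each term of the Leibniz expansion. The norm $\|f\|_{1,\infty}$ is needed only when at least $m-2$ derivatives fall on $c$.

### 2.3 The material derivative and the normal derivatives

**Lemma 2.2.** *We have $D_t=\sum b_jZ_j$, where the $b_j$ are coefficients. Hence $D_tU$ and $\operatorname{div}u$ are coefficients. So is $\partial_zD_tz$ in the collar. For $f=c\nabla U$ and $|\alpha|\le m-1$,*
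$$\|[Z^\alpha,D_t]f\|+\|D_tf\|_{m-2}\le\Lambda\mathcal D_1,\tag{2.7}$$
*and the same holds for $\rho D_t$.*

**Proof.** The components of $D_t$ are smooth functions of $(u,h,Zh)$, so only the coefficient $D_tz/z$ of $z\partial_z$ needs attention. In a collar box, the Jacobian $J$ of $x$ and $D_ty=u\cdot\nabla\pi$ are smooth functions of $(y,z,h,u)$. Conservation of mass reads
$$\partial_z(\rho JD_tz)=c_*:=-\partial_t(\rho J)-\partial_y\cdot(\rho JD_ty).$$
Here $c_*$ is a coefficient, and $\langle c_*\rangle_{m-2}\le K\mathcal D_1$ by (2.4). Since $D_tz=0$ on $\Gamma$,
$$\rho J\frac{D_tz}z=\int_0^1c_*(t,y,\theta z)\,d\theta,\qquad\rho J\,\partial_zD_tz=c_*-z\partial_z(\rho J)\frac{D_tz}z.$$
The dilation commutes with $Z$ and has norm at most $\theta^{-1/2}$ on $L^2$. This proves the assertions about coefficients, and also $\langle b_j\rangle_{m-2}\le K\mathcal D_1$.

The commutator consists of terms $Z^ib\,Z^jf$ with $1\le j\le m-1$ and $i+j\le m$. Bound them by
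$$\langle b\rangle_{m-3}\|f\|_{m-1},\qquad\langle b\rangle_{m-2}\|f\|_{m-2},\qquad\|b\|_{m-1}\|f\|_{1,\infty}$$
when $i\le m-3$, $i=m-2$ and $i=m-1$, respectively. This proves the first bound in (2.7), and the second follows. The functions $\rho b_j$ have the same properties as the $b_j$. $\square$

Fix a smooth function $\mathsf d$ on $\overline\Omega$, positive in $\Omega$ and equal to $-z$ in the collar. Put $N=-\nabla\mathsf d$. Where $\chi=1$,
$$N=\nabla\varsigma-\partial_{y_j}h\,\nabla\pi^j,\qquad\nu\cdot N=1,\qquad D_tz=u\cdot N-\partial_th.\tag{2.8}$$
On $\Gamma$ we have $N=n/(\nu\cdot n)$.

**Lemma 2.3.** *For functions $f$ and vector fields $w$,*
$$N\times\nabla=gZ,\qquad\nabla f=g\,N\cdot\nabla f+gZf,\qquad\nabla w=g\operatorname{curl}w+g\operatorname{div}w+gZw,\tag{2.9}$$
$$\nabla^2f=g\Delta f+gZ\nabla f,\qquad\nabla^2w=g\operatorname{div}\mathbb Sw+gZ\nabla w.\tag{2.10}$$

**Proof.** Away from $\Gamma$ every derivative is conormal. Near $\Gamma$ we have $\nabla=N\partial_z+gZ$, which gives the first two identities. Put $n=N/|N|$. Modulo $gZw$,
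$$\partial_nw=(\operatorname{div}w)n+\operatorname{curl}w\times n.$$
Modulo $gZ\nabla f$, the Hessian of $f$ equals $f_{nn}\,n\otimes n$, where $f_{nn}=\nabla^2f(n,n)$. To the same accuracy, $\Delta f=f_{nn}$ and $\operatorname{div}\mathbb Sw=(\mu I+(\mu+\lambda)n\otimes n)w_{nn}$. This matrix is invertible because $\mu>0$ and $\kappa:=2\mu+\lambda>0$. $\square$

## 3 Equations for the highest conormal derivatives

Fix a word $\alpha$ of length $m$, and write $\dot f=Z^\alpha f-\chi(Z^\alpha h)\,\nu\cdot\nabla f$.

### 3.1 A commutator estimate

**Lemma 3.1.** *For $i=0,1,2,3$, we have $\|\nabla_i\dot f-(\nabla_if)^{\cdot}\|\le K\|\nabla f\|_{m-1}$.*

**Proof.** Take Lie derivatives of the identity $df=\nabla_0f\,dt+\nabla f\cdot dx$. They commute with $d$ and annihilate $dt$, so
$$\nabla_iZ^\alpha f=Z^\alpha\nabla_if+\sum_{\beta\ne\emptyset}\nabla_iZ^\beta x\cdot Z^{\beta'}\nabla f.$$
Therefore
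$$\nabla_i\dot f-(\nabla_if)^\cdot=\nabla_i(Z^\alpha x-\chi\nu Z^\alpha h)\cdot\nabla f+\sum_{0<|\beta|<m}\nabla_iZ^\beta x\cdot Z^{\beta'}\nabla f.$$
At most $m$ derivatives fall on $h$, and at most $m-1$ on $\nabla f$. Apply Lemma 2.1. $\square$

### 3.2 The interior equations

Define
$$Q=\dot p,\qquad V=\dot u+\chi\nu\sum_{|\beta|=1}Z^\beta N\cdot Z^{\beta'}u,\qquad\mathsf S=(\mathbb Su)^\cdot,\qquad\xi=(\nu\cdot n)Z^\alpha h.\tag{3.1}$$
The added term satisfies $\|\nabla_i(V-\dot u)\|\le K\mathcal D_1$ for $i=0,\dots,3$. Lemma 3.1 and the bound for $\sqrt\varepsilon\|\nabla^2u\|_\infty$ then give
$$\|(Q,V)\|+\sqrt\varepsilon\|Z^\alpha\nabla u-\nabla V\|+\sqrt\varepsilon\|\mathsf S-\mathbb SV\|\le\Lambda,\qquad\sqrt\varepsilon\|V\|_{H^1}\le\Lambda\mathcal D.\tag{3.2}$$

**Lemma 3.2.** *We have*
$$\frac{D_tQ}{\gamma p}+\operatorname{div}V=F_0,\qquad\rho D_tV+\nabla Q-\varepsilon\operatorname{div}\mathsf S=F_1,\qquad\|(F_0,F_1)\|\le\Lambda\mathcal D.\tag{3.3}$$

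**Proof.** Write the mass equation as $D_tp/(\gamma p)+\operatorname{div}u=0$. Then (1.1) has the form $\sum_{i=0}^3A^i(U)\nabla_iU=(0,\varepsilon\operatorname{div}\mathbb Su)$, and
$$(A^i\nabla_iU)^\cdot-A^i(\nabla_iU)^\cdot=\sum_{\beta\ne\emptyset}Z^\beta A^i\,Z^{\beta'}\nabla_iU-\chi Z^\alpha h\,(\nu\cdot\nabla A^i)\nabla_iU.$$
Since $ZA^i$ is a coefficient and $\nabla_0U=\partial_tU+g\nabla U$, the termwise form of (2.6) bounds this by $\Lambda\mathcal D_1$. Now apply Lemma 3.1 to $U$ and to $\varepsilon\mathbb Su$, and replace $\dot u$ by $V$. Each step costs at most $\Lambda\mathcal D$. $\square$

### 3.3 The boundary conditions

**Lemma 3.3.** *On $\Gamma$,*
$$D_t\xi=V\cdot n+e,\qquad|e|_{H^s}\le\Lambda(\mathcal D+|h|_{m,s})\quad(0\le s\le1).\tag{3.4}$$

**Proof.** Apply $Z^\alpha$ to $\partial_th=u\cdot N$. By (2.8), the only term on the right with $m+1$ derivatives of $h$ is $-D_ty\cdot\partial_yZ^\alpha h$. Moving it to the left produces $D_tZ^\alpha h$. By (3.1) and $\nu\cdot N=1$, the terms with at least $m-1$ derivatives of $u$ add up to
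$$V\cdot N+Z^\alpha h\,(\nu\cdot\nabla u)\cdot N.$$

Apart from $V\cdot N$, two kinds of terms remain. The first is an $m$-th derivative of $h$ times a function whose Lipschitz norm on $\Gamma$ is at most $\Lambda$. The second is a product, linear in $u$ and of total order at most $m$, of derivatives of $u,h,\partial_yh$ of order at most $m-2$. By Lemma 2.1, its $H^1$ norm is at most $K\langle u\rangle_{m-1}\le\Lambda\mathcal D$.

Finally multiply by $\nu\cdot n$. This adds a term of the first kind. $\square$

**Lemma 3.4.** *Let $a=-\nu\cdot\nabla p/(\nu\cdot n)$. On $\Gamma$,*
$$(\varepsilon\mathsf S-Q)n=(\sigma\Delta_\Sigma\xi-a\xi+\sigma\ell\xi+\sigma\mathcal R)n+G,\tag{3.5}$$
*where*
$$|(\ell,Z\ell)|_{L^\infty}+\sqrt\sigma\big(|\mathcal R|_{L^2}+|\partial_t\mathcal R|_{H^{-1}}\big)\le\Lambda,\qquad\Big|\int_{\Sigma_t}G\cdot V\Big|\le\Lambda\mathcal D.\tag{3.6}$$

**Proof.** The curvature $H$ is a smooth function of $y$ and $\mathbf h=(h,\partial_yh,\partial_y^2h)$. Under a displacement with normal part $\xi$ and tangential part $w$, its first variation is $\Delta_\Sigma\xi+|\mathrm{II}|^2\xi+w\cdot\nabla_\Sigma H$. Apply this classical formula to the displacement $\nu Z^\alpha h$. The chain rule gives
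$$Z^\alpha H=\Delta_\Sigma\xi+\ell\xi+\mathcal R.$$
Here $\ell$ depends on three derivatives of $h$, and four derivatives of $h$ are bounded. The remainder $\mathcal R$ is a sum of products of derivatives of $\mathbf h$, each of order at most $m-1$, with total order at most $m$. Moreover,
$$|\mathbf h|_{m-2}+\sqrt\sigma|\mathbf h|_{m-1}+\sqrt\sigma|\mathbf h|_{m,-1}\le\Lambda.$$
In $\partial_t\mathcal R$, a factor of order $m$ has a Lipschitz cofactor, so the term is bounded in $H^{-1}$ as required. In every other term of $\mathcal R$ or $\partial_t\mathcal R$, apply Lemma 2.1, using $\sqrt\sigma|\mathbf h|_{m-1}$ for the most differentiated factor and $|\mathbf h|_{m-2}$ for the rest.

By (1.2), the matrix $\varepsilon\mathbb Su-(p-p_e+\sigma H)I$ annihilates $n$. It equals $\varepsilon B$, where $B=\mathbb Su-(n\cdot(\mathbb Su)n)I=g\nabla u$. Applying $Z^\alpha$ to (1.2) therefore gives (3.5) with
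$$G=-\varepsilon Z^\alpha h\,(\nu\cdot\nabla\mathbb Su)n-\varepsilon BZ^\alpha n-\varepsilon\sum_{0<|\beta|<m}Z^{\beta'}B\,Z^\beta n.$$
The matrix $B$ is Lipschitz on $\Gamma$, and $|Z^\alpha n|_{H^{-1/2}}\le K(1+|h|_{m,1/2})$. So the first two terms are at most $\Lambda\sqrt\varepsilon$ in $H^{-1/2}$, while $\sqrt\varepsilon|V|_{H^{1/2}}\le\Lambda\mathcal D$ by (3.2). The last term is at most $K\varepsilon\langle\nabla u\rangle_{m-1}$ in $L^2$. Combine (2.4) with the trace bound $\sqrt\varepsilon|V|_{L^2}^2\le\Lambda\mathcal D$. $\square$

## 4 A priori estimates

Put $\mathcal N(T)=\sup_{[0,T]}\mathcal E+\|\mathcal D\|_{L^2(0,T)}$.

**Theorem 4.1 (A priori estimates).** *Given $M'$, there are a constant $C_*$ and, for each $R$, a time $T(R)\in(0,1]$ with the following property. Suppose that a regular solution on $[0,T]$, with $T\le T(R)$, satisfies (2.1) and*
$$\mathcal E(0)+\|\nabla u(0)\|_{m-1}\le M',\qquad\mathcal N(T)\le R.$$
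*Then $\mathcal N(T)\le C_*$, and $\int_0^T\|\nabla u\|_{m-1}^r\,dt\le C(r,R,M')$ for $2\le r<\infty$. None of these constants depends on $\varepsilon$ or $\sigma$.*

In this section $C$ is independent of $R$, while $\Lambda$ is bounded in terms of $R$. At $t=0$ we have $\Lambda\le C$. We decrease $T(R)$ finitely many times, so that every error of the form
$$\int_0^T\Lambda\mathcal D\,dt\le\Lambda R\,T^{1/2}$$
is at most $1$.

### 4.1 Basic estimates

The fundamental theorem of calculus in $t$ gives
$$\|U\|_{m-1}+|h|_{m-1}+\|\nabla U\|_{m-2}+\|\nabla U\|_\infty+\|\nabla^2p\|_1+\sqrt\varepsilon\|\nabla u\|_{m-1}\le C.\tag{4.1}$$
We also have
$$\sqrt\sigma|h|_m\le C.\tag{4.2}$$
For every derivative except $\partial_t^mh$, this follows in the same way from $\sqrt\sigma|h|_{m,1}\le R$. By (2.8), $\partial_t^mh$ is the trace of $w=\partial_t^{m-1}(u\cdot N)$. In the region $\chi=1$, Lemma 2.2 gives $\|\partial_zw\|\le\Lambda$, and Lemma 2.1 gives $\sqrt\sigma\|\partial_tw\|\le\Lambda$. The trace inequality for $w(t)-w(0)$ yields $\sigma|w(t)-w(0)|_{L^2}^2\le\Lambda T$, which proves (4.2).

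### 4.2 Conormal energy estimates

**Lemma 4.2.** *We have*
$$\sup_{[0,T]}\big(\|U\|_m+|h|_m+\sqrt\sigma|h|_{m,1}+\sqrt\varepsilon|h|_{m,1/2}\big)+\varepsilon\int_0^T\|\nabla u\|_m^2\,dt\le C.\tag{4.3}$$

**Proof.** Multiply (3.3) by $(Q,V)$ and integrate over $\Omega_t$. By (3.2) and Lemmas 3.3 and 3.4,
$$\begin{aligned}
&\frac12\frac d{dt}\int_{\Omega_t}\Big(\rho|V|^2+\frac{Q^2}{\gamma p}\Big)+\varepsilon\int_{\Omega_t}\mathbb SV:\nabla V\\
&\qquad=\int_{\Sigma_t}(\sigma\Delta_\Sigma\xi-a\xi+\sigma\ell\xi+\sigma\mathcal R)(D_t\xi-e)+O(\Lambda\mathcal D).
\end{aligned}$$
The terms containing $e$ are $O(\Lambda\mathcal D)$; for the first one, use $\sigma|\xi|_{H^1}|e|_{H^1}$. The functions $\nabla u$, $D_ta$ and $D_t\ell$ are bounded by $\Lambda$, and (3.6) gives $\sqrt\sigma|D_t\mathcal R|_{H^{-1}}\le\Lambda$. By the transport formula on $\Sigma_t$, the right side therefore equals
$$-\frac12\frac d{dt}\int_{\Sigma_t}\big(\sigma|\nabla_\Sigma\xi|^2+a\xi^2-\sigma\ell\xi^2-2\sigma\mathcal R\xi\big)+O(\Lambda\mathcal D).$$

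The bounds on time derivatives in (3.6) give $|\ell|_{L^\infty}+\sqrt\sigma|\mathcal R|_{H^{-1}}\le C$. With (4.2), the last two terms of the boundary energy are thus bounded by $C+\frac\sigma2\int_{\Sigma_t}|\nabla_\Sigma\xi|^2$. Also $a\ge c_1/2$. Korn's inequality, whose constant is uniform by (4.1), gives
$$\|\nabla V\|^2\le C\int_{\Omega_t}\mathbb SV:\nabla V+C\|V\|^2.$$
Integration in time now yields
$$\|(Q,V)\|^2+|\xi|_{L^2}^2+\sigma|\xi|_{H^1}^2+\varepsilon\int_0^T\|\nabla V\|^2dt\le C.$$
By (3.1), (3.2) and (4.1), this proves (4.3) except for the $H^{1/2}$ term.

The flow of $D_t$ on $\Gamma$ has bi-Lipschitz constant at most $e^{\Lambda T}\le C$, so it acts boundedly on $H^{1/2}$. Integrating (3.4) along it gives $\sqrt\varepsilon|\xi(t)|_{H^{1/2}}\le C+\int_0^T\Lambda\mathcal D\,dt\le C$. $\square$

From now on $K\le C$. The last inequality in (2.3), together with (4.1), gives
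$$\|\nabla p\|_{1,\infty}\le C.\tag{4.4}$$
Since $\rho D_tu$ is a coefficient, (2.10) and the momentum equation give
$$\varepsilon\|\nabla^2u\|_k\le C(1+\|\nabla p\|_k+\varepsilon\|\nabla u\|_{k+1}),\qquad k\le m-1.\tag{4.5}$$
Taking $k=m-2$ and using (2.3), we obtain
$$\varepsilon\|\nabla^2u\|_{m-2}+\sqrt\varepsilon\langle\nabla u\rangle_{m-2}\le C.\tag{4.6}$$

### 4.3 Estimates for the pressure

**Lemma 4.3.** *We have*
$$\sup_{[0,T]}\varepsilon\big(\|\nabla p\|_{m-1}^2+\|\nabla^2p\|_2^2\big)+\int_0^T\big(\|\nabla p\|_{m-1}^2+\|\nabla^2p\|_2^2+\varepsilon^2\|\nabla^2u\|_{m-1}^2\big)dt\le C.$$

**Proof.** If $\kappa\varepsilon D_tP+\gamma pP=F$, multiplication by $\rho P$ and integration give
$$\sup_{[0,T]}\varepsilon\|P\|^2+\int_0^T\|P\|^2dt\le C\varepsilon\|P(0)\|^2+C\int_0^T\|F\|^2dt.\tag{4.7}$$
We use this twice. Put $q=\log\rho$. Since $\operatorname{div}u=-D_tq$ and $\operatorname{div}\mathbb Su=\kappa\nabla\operatorname{div}u-\mu\operatorname{curl}\omega$,
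$$\kappa\varepsilon D_t\nabla q+\gamma p\nabla q=-\rho D_tu-\mu\varepsilon\operatorname{curl}\omega-\kappa\varepsilon(\nabla u)^T\nabla q.\tag{4.8}$$

First take $P=N\cdot Z^\alpha\nabla q$ with $|\alpha|\le m-1$, and apply $N\cdot Z^\alpha$ to (4.8). By (2.6) and (2.7), the term $Z^\alpha(\rho D_tu)$ and the errors
$$[Z^\alpha,p]\nabla q,\qquad\varepsilon[Z^\alpha,D_t]\nabla q,\qquad\varepsilon D_tN\cdot Z^\alpha\nabla q$$
are bounded in $L^2$ by $\Lambda$. The operator $N\cdot\operatorname{curl}$ is conormal by (2.9), so (2.5) and (4.6) give
$$\varepsilon\|N\cdot Z^\alpha\operatorname{curl}\omega\|\le C\varepsilon\|\nabla u\|_m+C.$$
Finally, by Lemma 2.1 and (2.4),
$$\varepsilon\|(\nabla u)^T\nabla q\|_{m-1}\le C\varepsilon\big(\langle\nabla u\rangle_{m-1}\|\nabla q\|_{m-2}+\|\nabla u\|_\infty\|\nabla q\|_{m-1}\big)\le\Lambda\mathcal D^{1/2}.$$
Hence the right side of (4.7) is at most $C$, by (4.3). Moreover, (2.5), (2.6) and (2.9) give $\|\nabla p\|_{m-1}\le C(1+\sum_\alpha\|P\|)$. This proves the bounds for $\nabla p$, and (4.5) gives the bound for $\nabla^2u$.

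Next take $P=Z^\alpha\Delta q$ with $|\alpha|\le2$. The divergence of (4.8) is
$$\begin{aligned}
\kappa\varepsilon D_t\Delta q+\gamma p\Delta q={}&-\nabla\rho\cdot D_tu-\rho D_t\operatorname{div}u-\rho\operatorname{tr}\big((\nabla u)^2\big)-\gamma\nabla p\cdot\nabla q\\
&-\kappa\varepsilon(\Delta u\cdot\nabla q+2\nabla u:\nabla^2q).
\end{aligned}$$
The first line on the right is bounded in $\|\cdot\|_2$ by $\Lambda$, using $\|\nabla U\|_{1,\infty}$ and $\|\nabla U\|_3$. The second line is bounded by
$$C\varepsilon\big(\|\nabla^2u\|_2+\|\nabla^2u\|_\infty+\langle\nabla u\rangle_2\|\nabla^2q\|_2\big)\le\Lambda,$$
by (4.4) and (4.6). The commutators with $Z^\alpha$ cost at most $C(\varepsilon\|\Delta q\|_2+\|\Delta q\|_1)\le\Lambda$. So the right side of (4.7) is again at most $C$. By (2.10) and (4.4), $\|\nabla^2p\|_2\le C(1+\|\Delta q\|_2)$. $\square$

### 4.4 Normal derivative estimates: Part I

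Let $L=\rho D_t-\mu\varepsilon\Delta$. The curl of the momentum equation is
$$L\omega=\rho\,\omega\cdot\nabla u-\rho\,\omega\operatorname{div}u-\nabla\rho\times D_tu.$$
Near $\Gamma$ we have $\nabla=N\partial_z+gZ$ and $N\cdot\omega=gZu$. Thus $\omega\cdot\nabla u=g\,Zu\,\nabla u$, which also holds away from $\Gamma$. By Lemmas 2.2 and 2.3,
$$L\omega=c\nabla U,\qquad\nabla u=g\omega+c.\tag{4.9}$$
For a tangent vector $\tau$, condition (1.2) gives $\tau\cdot\partial_nu=-n\cdot\partial_\tau u$. Since $\omega=n\times\partial_nu+gZu$, it follows that
$$\omega=gZu\quad\text{on }\Gamma.\tag{4.10}$$
Applying (2.9) to the derivatives of $u$, and using $\operatorname{div}u=-D_tq$, we also find
$$\nabla^2u=g\nabla\omega+g\big(D_t\nabla q+(\nabla u)^T\nabla q\big)+gZ\nabla u.\tag{4.11}$$

**Lemma 4.4.** *We have $\varepsilon\|\nabla^2\omega\|_{m-2}+\varepsilon\|\nabla^2u\|_{m-2}^2\le\Lambda\mathcal D$. In particular, $\varepsilon\int_0^T\|\nabla^2u\|_{m-2}^2\,dt\le C$.*

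**Proof.** By (4.9), (2.6) and (2.7), $\varepsilon\|\Delta\omega\|_{m-2}\le\Lambda\mathcal D_1$. The bound for $\nabla^2\omega$ follows from (2.10). Interpolation in the variable $z$ then gives
$$\varepsilon\|\nabla\omega\|_{m-2}^2\le C\varepsilon\|\omega\|_{m-1}^2+C\varepsilon\|\omega\|_{m-2}\|\nabla^2\omega\|_{m-2}\le\Lambda\mathcal D.$$
By (2.7) and (4.6), the other terms in (4.11) are at most $\Lambda\varepsilon^{-1/2}$ in $\|\cdot\|_{m-2}$. $\square$

### 4.5 Normal derivative estimates: Part II

**Lemma 4.5.** *The function $Y=1+\|\nabla u\|_{m-1}$ satisfies*
$$Y(t)^2\le C+\Lambda\int_0^t\frac{\mathcal D(\tau)Y(\tau)}{\sqrt{t-\tau}}\,d\tau.\tag{4.12}$$
*Consequently $\|Y\|_{L^2(0,T)}\le C$, and $\|Y\|_{L^r(0,T)}\le C_r\Lambda$ for $2\le r<\infty$.*

**Proof.** Let $W=Z^\alpha\omega$ with $|\alpha|\le m-1$, and put $G=[Z^\alpha,\nabla]\omega$. Then
$$Z^\alpha\Delta\omega=\Delta W+\operatorname{div}G+[Z^\alpha,\operatorname{div}]\nabla\omega.$$
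By (4.9), (2.5)–(2.7) and Lemma 4.4,
$$LW=F+\mu\varepsilon\operatorname{div}G,\qquad\|F\|+\varepsilon\|G\|^2\le\Lambda\mathcal D.$$
By (4.10) and (2.4), the boundary values satisfy $\sqrt\varepsilon|W|_{L^2}^2\le\Lambda\mathcal D$.

Fix $t$. For $\tau<t$ and a constant $\theta$, define
$$\psi=\operatorname{erf}(\zeta),\qquad\zeta=\frac{\theta\,\mathsf d}{\sqrt{\varepsilon(t-\tau)}}.$$
Then $0\le\psi\le1$, $\psi=0$ on $\Gamma$, and $\psi\to1$ in $\Omega$ as $\tau\to t$. Also $|\nabla\psi|\le C(\varepsilon(t-\tau))^{-1/2}$. Since $\operatorname{erf}''(\zeta)=-2\zeta\operatorname{erf}'(\zeta)$,
$$\rho D_\tau\psi+\mu\varepsilon\Delta\psi=\operatorname{erf}'(\zeta)\Big[\frac\zeta{t-\tau}\Big(\frac\rho2-2\mu\theta^2|N|^2\Big)+\rho\zeta\frac{D_\tau\mathsf d}{\mathsf d}+\frac{\mu\theta\sqrt\varepsilon\,\Delta\mathsf d}{\sqrt{t-\tau}}\Big].$$
Take $\theta^2=C_0/\mu$. Where $\chi=1$, we have $|N|\ge1$, so the first term is nonpositive. Elsewhere it is bounded, because $(t-\tau)^{-1}=\varepsilon\zeta^2/(\theta\mathsf d)^2$. Lemma 2.2 gives $|D_\tau\mathsf d|\le C\mathsf d$. Hence
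$$\rho D_\tau\psi+\mu\varepsilon\Delta\psi\le C(t-\tau)^{-1/2}.$$

Green's formula on $\Omega_\tau$ gives
$$\begin{aligned}
&\frac d{d\tau}\int\rho\psi|W|^2+2\mu\varepsilon\int\psi|\nabla W|^2\\
&\quad=\int(\rho D_\tau\psi+\mu\varepsilon\Delta\psi)|W|^2-\mu\varepsilon\int_{\Sigma_\tau}\partial_n\psi\,|W|^2+2\int\psi W\cdot F-2\mu\varepsilon\int G:\nabla(\psi W).
\end{aligned}$$
Absorb the term $\psi G:\nabla W$ by Young's inequality. What remains on the right is at most
$$\frac C{\sqrt{t-\tau}}\Big(\|W\|^2+\sqrt\varepsilon|W|_{L^2}^2+\|F\|\,\|W\|+\varepsilon\|G\|^2\Big)\le\frac{\Lambda\mathcal DY}{\sqrt{t-\tau}}.$$
Integrate over $(0,t)$, sum over $\alpha$, and use (4.9) and $Y(0)\le C$. This gives (4.12).

Let $1/r_1=1/2+1/r$, so that $1\le r_1<2$. The convolution inequality and Hölder's inequality give
$$\|Y\|_{L^r}^2\le C+\Lambda\|t^{-1/2}\|_{L^{r_1}(0,T)}\|\mathcal DY\|_{L^{r_1}}\le C+C_r\Lambda T^{1/r}\|Y\|_{L^r}.$$
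Both conclusions follow. Only the case $r=2$ requires decreasing $T(R)$. $\square$

### 4.6 $L^\infty$ estimates

**Lemma 4.6.** *We have $\|\nabla u\|_{1,\infty}+\sqrt\varepsilon\|\nabla^2u\|_\infty\le C$.*

**Proof.** Let $\mathbf W=(\omega,(Z_j\omega)_j)$, so that $|\mathbf W|\le\Lambda$. By (4.9) and Lemma 2.2,
$$\varepsilon|\Delta\omega|\le C\|\nabla U\|_{1,\infty}.\tag{4.13}$$
Identity (2.10) therefore gives the pointwise bound
$$\varepsilon|[Z_j,\Delta]\omega|\le C\varepsilon(|\nabla^2\omega|+|\nabla\omega|)\le\Lambda+C\varepsilon|\nabla\mathbf W|.$$
The terms $Z_j(c\nabla U)$ and $[Z_j,\rho D_t]\omega$ are bounded by $\Lambda$. Thus $|L\mathbf W|\le\Lambda+C\varepsilon|\nabla\mathbf W|$, and
$$L|\mathbf W|^2=2\mathbf W\cdot L\mathbf W-2\mu\varepsilon|\nabla\mathbf W|^2\le\Lambda.$$
We have $|\mathbf W|\le C$ at $t=0$, and also on $\Gamma$ by (4.10). The maximum principle gives $|\mathbf W|^2\le C+\Lambda T$. By (4.9), $\|\nabla u\|_{1,\infty}\le C$.

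Now (4.13) gives $\varepsilon|\Delta\omega|\le C$. By (4.10), the trace of $\omega$ is bounded by $C$ in $H^3(\Gamma)\subset C^{1,1/2}(\Gamma)$. The local $C^{1,1/2}$ estimates for Poisson's equation [5, §8.11], rescaled to balls of radius comparable to $\delta\le1$, give
$$\delta\|\nabla\omega\|_\infty\le C\big(\|\omega\|_\infty+\delta^2\|\Delta\omega\|_\infty+|\omega|_{C^{1,1/2}(\Sigma_t)}\big).$$
Take $\delta=\sqrt\varepsilon$, and use (4.11) and (4.4). $\square$

### 4.7 Proof of Theorem 4.1

Estimates (4.1) and (4.4) and Lemmas 4.2–4.6 bound every term of $\mathcal N(T)$ independently of $R$. Lemma 4.5 gives the $L^r$ bound. $\square$

## 5 Proof of the main result

**Existence.** First let the data be smooth. Lemma 6.1 turns (1.3) into the initial bound of Theorem 4.1, and Proposition 6.2 gives a regular solution for a short time.

Fix $R=2\max(C_*,M')$. As long as $\mathcal N\le R$, the quantities in (2.1) and in the geometric hypotheses of Lemma 6.1 have time derivatives bounded by $\Lambda$. Choose $T_0\le T(R)$ so small that these conditions persist strictly. The function $\mathcal N$ is continuous, and Theorem 4.1 prevents it from reaching $R$. By Proposition 6.2, the solution extends to $[0,T_0]$. Lemma 6.1 then gives (1.4), with any exponent $r<\infty$.

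For general data, fix $\varepsilon,\sigma$ and take a sequence of smooth data converging in $\mathcal E^\sharp(0)$. This norm controls $\sqrt\varepsilon\|\partial u(0)\|_{\mathcal H^{m-1}}$. The approximations therefore satisfy (1.3) up to errors tending to zero, and they have solutions on a common interval $[0,T_0]$.

Along the sequence, $U$ and $\nabla u$ are bounded in $W^{1,\infty}([0,T_0]\times\Omega)$, and $h$ is bounded in $W^{4,\infty}([0,T_0]\times\Gamma)$. For a subsequence, $U$ and $\nabla u$ converge uniformly and $h$ converges in $C^3$. The limit solves the problem with the given data. It satisfies (1.4) by weak lower semicontinuity.

**Uniqueness.** Constants may now depend on $\varepsilon$. Two solutions satisfying (1.4) have the bounds in $W^{1,\infty}$ and $W^{4,\infty}$ just listed. It suffices to show that they agree for a short time after any time at which they agree, which we call $0$.

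Mark the second solution by a tilde, and write $\delta$ for differences. Parametrize $\Omega_t$ by $x=\Phi$ and $\tilde\Omega_t$ by $x-\delta x$, where $\delta x$ is the harmonic extension of $\nu\,\delta h$ to $\Omega$. Put $\xi=(\nu\cdot n)\delta h$. Subtracting the kinematic conditions gives
$$(\partial_t+b\cdot\partial_y)\xi=\delta u\cdot n+\ell\xi,\tag{5.1}$$
with $b,\ell$ Lipschitz. Consequently
$$|\xi(t)|_{H^{1/2}}^2\le C\int_0^t\|\delta u\|_{H^1}^2d\tau,\qquad\|\delta x\|_{H^1}+\|\partial_t\delta x\|\le C\big(|\xi|_{H^{1/2}}+\|\delta u\|_{H^1}\big).\tag{5.2}$$

Let $\mathbb T=\varepsilon\mathbb Su-(p-p_e)I$ and $f=|\delta U|+|\partial\delta x|+|\partial_t\delta x|$. Then
$$D_t\delta p=O(f+|\nabla\delta u|),\quad\rho D_t\delta u=\operatorname{div}\delta\mathbb T+O(f),\quad\delta\mathbb T=\varepsilon\mathbb S\delta u+O(|\delta p|+|\partial\delta x|).$$
On $\Gamma$,
$$\delta\mathbb T\,n=\sigma\,\delta H\,n+(\sigma\tilde H-\tilde{\mathbb T})\delta n,$$
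where $\delta H=\Delta_\Sigma\xi+O(|\xi|+|\partial_y\xi|)$ and $|\delta n|_{H^{-1/2}}\le C|\xi|_{H^{1/2}}$.

Test with $(\delta p,\delta u)$, use (5.1) in the term $\sigma\int\Delta_\Sigma\xi\,\delta u\cdot n$, and apply the inequalities of Korn and Young. With $\mathcal Y=\|\delta U\|^2+|\xi|_{H^{1/2}}^2+\sigma|\partial_y\xi|_{L^2}^2$, this gives
$$\|\delta U(t)\|^2+\sigma|\partial_y\xi(t)|_{L^2}^2+\int_0^t\|\delta u\|_{H^1}^2d\tau\le C\int_0^t\mathcal Y\,d\tau.$$
By (5.2) and Gronwall's inequality, $\mathcal Y=0$. $\square$

## 6 Appendix

### 6.1 Comparison of the norms

**Lemma 6.1.** *Assume (2.1). Suppose that the patches cover $\overline{\Omega_t}$ with a fixed margin, that the graphs have bounded slopes, and that $A+\partial_z\eta_k\ge1/2$. Then $\mathcal E$ and $\mathcal E^\sharp$ are bounded in terms of each other, and $\mathcal D^\sharp\le\Lambda\mathcal D$. The norms $\|\nabla u\|_{m-1}$ and $\|\partial u\|_{\mathcal H^{m-1}}$ agree up to a factor $\Lambda$.*

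**Proof.** The margin allows us to work on coordinate boxes.

*Heights.* We have $h(t,\pi(y,\tilde h_k))=\varsigma(y,\tilde h_k)$. Thus the first derivatives of either height are smooth functions of the position, the other height and its first derivatives. By the chain rule and Lemma 2.1, the norms $|\cdot|_m$ bound each other. Moreover, each $m$-th derivative is a combination of $m$-th derivatives of the other height with Lipschitz coefficients, plus a term bounded in $H^1$. The changes of variables are bi-Lipschitz. Hence $1+|h|_{m,s}$ and $1+\sum_k|h_k|_{m,s}$ agree up to a factor $\Lambda$ for $0\le s\le1$.

*Conormal norms.* We claim that $\|f\|_{\mathcal H^j}$ and $\|f\|_j$ are comparable for $j\le m-1$, and also for $j=m$ up to an error $\Lambda\|\nabla f\|_2$. Away from the boundary this is the usual chain rule, because the transition maps have $m$ space-time derivatives in $L^2$.

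Near the boundary, use primes for the variables, fields and norms $\langle\cdot\rangle$ of the chart $\Phi_k$. By Plancherel's theorem, all derivatives of $\Phi_k$ of order at most $m$ are bounded in $L^\infty_{z'}L^2_{y'}$. The same holds for
$$y=\pi\circ\Phi_k,\qquad z=\varsigma\circ\Phi_k-h(t,y),$$
because $y'\mapsto y$ is locally bi-Lipschitz for each small $z'$. Therefore the transition Jacobian, its inverse, $z/z'$ and $z'/z$ are bounded in $\langle\cdot\rangle'_{m-1}$.

Expand a conormal field of either system in the coordinate fields of the other. The coefficient $b$ of the normal derivative vanishes on the boundary. Hence $b/z'=\int_0^1(\partial_{z'}b)(\theta z')\,d\theta$ is bounded in $\langle\cdot\rangle'_{m-2}$. By Lemma 2.1, $\|Zf\|_{\mathcal H^j}$ and $\|Z'f\|_{\mathcal H^j}$ are comparable for $j\le m-2$. For $j=m-1$, the only additional term is $(Z'^{\,m-1}b)\,\partial f$, which is at most $\Lambda\|\nabla f\|_2$. The claim follows by induction on $j$.

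*Gradients.* Apply the claim to $U,\nabla U,\nabla^2U$. At order $m$, the errors $\|\nabla U\|_2$ and $\sqrt\varepsilon\|\nabla^2u\|_2$ are part of $\mathcal E$ and $\mathcal D$, respectively. In the chart, $\partial=(\partial\Phi_k)^T\nabla$, so Lemma 2.1 passes between the two gradients. The only terms it does not cover have $m+1$ derivatives on $\Phi_k$. These occur in $\sqrt\varepsilon\|\partial u\|_{\mathcal H^m}$ and $\varepsilon\|\partial^2u\|_{\mathcal H^{m-1}}$, and Plancherel's theorem bounds them by $C\sqrt\varepsilon|h_k|_{m,1/2}\|\nabla u\|_\infty$.

The supremum norms are compared pointwise. Finally, (2.10) passes between $\Delta p$ and $\nabla^2p$, and its proof applies equally to the flat Laplacian of a chart. $\square$

### 6.2 The problem at fixed viscosity

We need the classical local theory with higher regularity and a continuation criterion. We derive this version by the Lagrangian method; compare [12, 13]. All constants may depend on $\varepsilon$ and $\sigma$.

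Put $l=2m+2$ and $\mathcal K^s=L^2_tH^s\cap H^{s/2}_tL^2$. We use three standard facts.

1. The lateral trace maps $\mathcal K^s$ to $\mathcal K^{s-1/2}$ for $s>1/2$. The initial traces $\partial_t^jf(0)\in H^{s-1-2j}$, $2j<s-1$, can be prescribed freely. If they vanish and $s$ is not an odd integer, $f$ extends by zero to $t<0$ [6, Ch. 4].
2. For $s>0$, Moser's inequalities hold: $\|f_1f_2\|_{\mathcal K^s}\lesssim\|f_1\|_\infty\|f_2\|_{\mathcal K^s}+\|f_2\|_\infty\|f_1\|_{\mathcal K^s}$, and $\|\Psi(f)\|_{\mathcal K^s}\le C(\|f\|_\infty)(1+\|f\|_{\mathcal K^s})$ for smooth $\Psi$ on bounded cylinders.
3. In $\{x_3<0\}$, for constant $\bar\rho>0$, the map $v\mapsto(\bar\rho\partial_tv-\varepsilon\operatorname{div}\mathbb Sv,\ \varepsilon(\mathbb Sv)e_3|_{x_3=0})$ is an isomorphism $\mathcal K^l\to\mathcal K^{l-2}\times\mathcal K^{l-3/2}$, for functions vanishing for $t<0$ and with the weight $e^{-t}$. This is the theorem of Agranovich–Vishik [1]. Its complementing condition follows from the energy identity used in Step 1 below.

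**Proposition 6.2.** *Smooth data generate a regular solution for a short time, with Lagrangian velocity in $\mathcal K^l$. If this solution has been continued to $[0,T^*)$, with $T^*<\infty$, and satisfies (2.1) and $\sup\mathcal E<\infty$, then it continues beyond $T^*$.*

**Proof.** Let $X=\Phi(0,\cdot)+\int_0^tv$ be the flow on $\Omega$. The function $\varrho=\rho\det\partial X$ is independent of time. Put $\Xi=(\varrho,\partial X)$. We treat the curvature as an additional unknown $\mathsf H$, with $\mathsf H(0)=H(0)$, and differentiate its definition in time. For $w=(v,\mathsf H)$ the problem becomes
$$\mathcal L(\Xi)w:=\big(A_0\partial_tv-A_1\partial^2v,\ \ A_2\partial v-\sigma\mathsf Hn,\ \ \partial_t\mathsf H-A_3\partial_y^2v\big)=(\mathcal G_1,\mathcal G_2,\mathcal G_3).\tag{6.1}$$
The last two components live on $\Gamma$. The functions $A_i,n,\mathcal G_2$ are smooth in the label and $\Xi$, and $\mathcal G_1,\mathcal G_3$ are smooth in the label and $(\Xi,\partial\Xi,\partial v)$. If $\sigma=0$, omit $\mathsf H$ and the third equation. Set
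$$\begin{aligned}
\mathbb E&=\{v\in\mathcal K^l,\ \mathsf H\in\mathcal K^{l-3/2}(\Gamma),\ \partial_t\mathsf H\in\mathcal K^{l-5/2}(\Gamma)\},\\
\mathbb F&=\mathcal K^{l-2}\times\mathcal K^{l-3/2}(\Gamma)\times\mathcal K^{l-5/2}(\Gamma).
\end{aligned}$$
For a solution in $\mathbb E$, the derivatives of $v$, $\partial X$ and $X|_\Gamma$ of order at most $m$ lie in $\mathcal K^2$. By the chain rule, the solution is regular.

*Step 1: Frozen coefficients.* At a boundary point, flatten $\Gamma$ and normalize $\partial X$ to $I$. The frozen operator is
$$\big(\bar\rho\partial_tv-\varepsilon\operatorname{div}\mathbb Sv,\ \ \varepsilon(\mathbb Sv)e_3-\sigma\mathsf He_3,\ \ \partial_t\mathsf H-\Delta_yv_3\big).$$
We claim that it is an isomorphism $\mathbb E\to\mathbb F$ on functions vanishing for $t<0$. By fact 3 we may suppose that $\sigma>0$ and that only the third datum $G$ is nonzero.

Let $(\zeta,k)$ be the Laplace and Fourier variables, and put $\varkappa=(|\zeta|+|k|^2)^{1/2}$. Let $v$ be the decaying solution of the transformed Lamé system with traction $e_3$, and put $\mathcal M(\zeta,k)=v_3(0)$. Integration by parts gives
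$$\overline{\mathcal M}=\bar\rho\zeta\int|v|^2dx_3+\varepsilon\int\mathbb Sv:\overline{\nabla v}\,dx_3.$$
Thus $\operatorname{Re}\mathcal M>0$ for $\operatorname{Re}\zeta\ge0$ and $\varkappa>0$. By homogeneity and compactness, both $\operatorname{Re}\mathcal M$ and $|\mathcal M|$ are comparable to $\varkappa^{-1}$. In particular, $|\arg\mathcal M|$ stays away from $\pi/2$.

The third equation reads $(\zeta+\sigma|k|^2\mathcal M)\hat{\mathsf H}=\hat G$. This multiplier is holomorphic in $\zeta$, and for $\operatorname{Re}\zeta\ge1$,
$$\big|\zeta+\sigma|k|^2\mathcal M\big|\gtrsim|\zeta|+|k|^2/\varkappa\gtrsim\varkappa.$$
Hence $\mathsf H\in\mathcal K^{l-3/2}$, and it vanishes for $t<0$. Fact 3 then bounds $v$, and the third equation bounds $\partial_t\mathsf H$. At interior points the corresponding assertion follows directly by Fourier transform.

*Step 2: Short-time extension.* Suppose that $w^a\in\mathbb E$ solves (6.1) up to a time $t_1>0$, and extend it past $t_1$ within $\mathbb E$. For $t_1=0$, use fact 1 instead to choose $w^a$ with the formal initial time derivatives of order at most $m$. These are smooth enough because the data are $C^{3m}$. By compatibility, the residual then has zero initial traces in $\mathbb F$.

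We seek a correction on $t<t_1+\tau$ that vanishes for $t<t_1$. The norm of the residual tends to zero with $\tau$. For such corrections,
$$\|v\|_{\mathcal K^{l-1}}+\Big\|\int_{t_1}^tv\Big\|_{\mathcal K^l}+\|(\partial_tv,\partial v,\partial^2v,\mathsf H)\|_\infty\le o(1)\|w\|_{\mathbb E}\qquad(\tau\to0).\tag{6.2}$$
So the linearization of (6.1) at $w^a$ is $\mathcal L(\Xi^a)+o(1)$.

On a small patch, Moser's inequality and (6.2) make this operator a small perturbation of a frozen one. It therefore has a local inverse $\mathcal L_j^{-1}$. Take a partition of unity $\phi_j$ and cutoffs $\tilde\phi_j$ equal to one on its supports. By (6.2), $\sum\tilde\phi_j\mathcal L_j^{-1}\phi_j$ is a right inverse up to $o(1)$. A Neumann series gives an exact right inverse, bounded as $\tau\to0$. The factors of $\mathbb F$ are algebras, so the nonlinear remainder is quadratic. The contraction principle gives the correction for small $\tau$.

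*Step 3: Continuation.* If $\mathcal E$ is bounded on $[0,T^*)$, then so are $\nabla u$, $\nabla^2u$ and $D_tu$. Hence $\Xi$, $\partial\Xi$, $(\partial X)^{-1}$, $\partial v$, $\partial^2v$, $\partial_tv$ and $H$ are bounded, and $\Xi$ is Lipschitz up to $T^*$.

Choose a finite space-time partition of unity $\phi_j$ near $\{T^*\}\times\overline\Omega$. Take its supports in $t>0$ and so small that the coefficients are close to frozen values. Apply Step 1 to $\phi_jw$ on $(0,T)$, where $T<T^*$. Moser's inequalities give
$$\|\phi_jw\|_{\mathbb E}\le\tfrac12\|\phi_jw\|_{\mathbb E}+C\big(1+\|v\|_{\mathcal K^{l-1}}+\|\Xi\|_{\mathcal K^{l-1}}\big),$$
with $C$ independent of $T$. For the cutoff error $\mathsf H\,\partial_t\phi_j$, we used that $H$ is a smooth function of $(\Xi,\partial\Xi)$.

Sum over $j$, interpolate $\|v\|_{\mathcal K^{l-1}}$, and use $\partial_tX=v$. This yields
$$\|w\|_{\mathbb E(0,T)}^2\le C+C\int_0^T\|w\|_{\mathbb E(0,t)}^2\,dt.$$
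By Gronwall's inequality, $w\in\mathbb E(0,T^*)$, so Step 2 applies with $t_1=T^*$. The map $X(T^*)$ is an embedding, by (2.1) and the bound on $\nabla u$, and $X(t)$ remains one for a short time afterwards. $\square$

## References

[1] M. S. Agranovich, M. I. Vishik, Elliptic problems with a parameter and parabolic problems of general type, *Russian Math. Surveys* 19 (1964), no. 3, 53–157.

[2] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989), 173–230.

[3] M. S. Aydın, I. Kukavica, Uniform bounds and the inviscid limit for the Navier–Stokes equations with Navier boundary conditions, arXiv:2404.17111.

[4] T. Elgindi, D. Lee, Uniform regularity for free-boundary Navier–Stokes equations with surface tension, arXiv:1403.0980.

[5] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

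[6] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. II, Springer, 1972.

[7] N. Masmoudi, F. Rousset, Uniform regularity for the Navier–Stokes equation with Navier boundary condition, *Arch. Ration. Mech. Anal.* 203 (2012), 529–575.

[8] N. Masmoudi, F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 223 (2017), 301–417.

[9] N. Masmoudi, F. Rousset, C. Sun, Incompressible limit for the free surface Navier–Stokes system, arXiv:2110.07913.

[10] A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, *Comm. Math. Phys.* 89 (1983), 445–464.

[11] Y. Mei, Yong Wang, Z. Xin, Uniform regularity for the free surface compressible Navier–Stokes equations with or without surface tension, arXiv:1504.01084.

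[12] P. Secchi, A. Valli, A free boundary problem for compressible viscous fluids, *J. Reine Angew. Math.* 341 (1983), 1–31.

[13] V. A. Solonnikov, A. Tani, Free boundary problem for the Navier–Stokes equations for a compressible fluid with a surface tension, *Zap. Nauchn. Sem. LOMI* 182 (1990), 142–148.

[14] Yanjin Wang, Z. Xin, Vanishing viscosity and surface tension limits of incompressible viscous surface waves, arXiv:1504.00152.

[15] Yong Wang, Z. Xin, Y. Yong, Uniform regularity and vanishing viscosity limit for the compressible Navier–Stokes with general Navier-slip boundary conditions in 3-dimensional domains, arXiv:1501.01718.

[16] F. Wu, Regularity structure, vorticity layer and convergence rates of inviscid limit of free surface Navier–Stokes equations with or without surface tension, arXiv:1608.07276.
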